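\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin = 2.5cm]{geometry}
\usepackage{ytableau}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\title{A short inductive proof of the hook-length formula for skew shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Naruse's hook-length formula counts standard Young tableaux of shape $\lambda/\mu$ by a sum over excited diagrams. Konvalinka deduced it from a polynomial identity, which he proved with an iterated bumping algorithm.\\
We prove this identity, in full generality, by deleting one corner of $\lambda$ and applying induction. The argument works directly with excited moves and needs no insertion algorithm, determinant, symmetric function or Yang--Baxter equation.
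\end{abstract}

\maketitle

\section{Introduction} \label{intro}

By the \emph{hook-length formula} of Frame, Robinson and Thrall \cite{FRT}, a partition $\lambda$ has
$$f^\lambda = \frac{|\lambda|!}{\prod_{u \in [\lambda]} h(u)}$$
standard Young tableaux (the notation is explained in Section \ref{def}). Among its many proofs are the hook walk of Greene, Nijenhuis and Wilf \cite{GNW} and the bijection of Novelli, Pak and Stoyanovskii \cite{NPS}.

\medskip

An extension to skew shapes was announced by Naruse \cite{Nar} in 2014. It reads
\begin{equation} \label{naruse}
f^{\lambda/\mu} = |\lambda/\mu|! \sum_{D \in \E(\lambda/\mu)} \prod_{u \in [\lambda] \setminus D} \frac 1{h(u)},
\end{equation}
where $\E(\lambda/\mu)$ is the set of \emph{excited diagrams} of Ikeda and Naruse \cite{IN} and Kreiman \cite{Kre}. Konvalinka \cite[Theorem 5]{Kon} obtained \eqref{naruse} from the following identity in independent variables $x_i$, $y_j$:
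\begin{equation} \label{main}
\Bigg( \sum_{\substack{k \colon \lambda_k - k \neq \mu_i - i \\ \text{for all } i}} x_k + \sum_{\substack{k \colon \lambda'_k - k \neq \mu'_j - j \\ \text{for all } j}} y_k \Bigg) \sum_{D \in \E(\lambda/\mu)} \prod_{(i,j) \in D} (x_i + y_j) = \sum_{\mu \lessdot \nu \subseteq \lambda} \sum_{D \in \E(\lambda/\nu)} \prod_{(i,j) \in D} (x_i + y_j).
\end{equation}
It is a form of the equivariant Chevalley formula for Grassmannians, see \cite{IN} and \cite[Section 6]{Kon}.

\medskip

Several proofs avoid Schubert calculus. Konvalinka's proof of \eqref{main} is bijective: it combines an insertion algorithm on bicolored tableaux with a sieve. Morales, Pak and Panova proved \eqref{naruse} using factorial Schur functions and the Hillman--Grassl correspondence \cite{MPP1}, and again by an induction for border strips followed by the Lascoux--Pragacz determinant \cite{MPP2}. Grinberg, Korniichuk, Molokanov and Khomych \cite{GKMK} derived \eqref{main} from a flagged Jacobi--Trudi formula and determinantal identities. The shortest self-contained proofs we know of are the two that Panova and Petrov \cite{PP} gave for an equivalent multivariate formula. One uses multiple contour integrals and nonintersecting paths, the other a six-vertex model and the Yang--Baxter equation.

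\medskip

Here we show that \eqref{main} follows from the definitions by a three-line computation and three elementary lemmas. Although the identity is a recursion in $\mu$, we prove it by induction on $\lambda$. Delete a corner $(a,b)$ of $\lambda$. The linear factor on the left changes by $0$ or $\pm(x_a+y_b)$, according to whether a cell can be added to $\mu$ or removed from $\mu$ on the diagonal of $(a,b)$. The same correction appears on the right when we interchange adding a cell with removing one on that diagonal. Two of the lemmas are elementary forms of classical facts, which we credit in Section \ref{final}. Our contribution is the observation that they suffice, with no change of model.

\medskip

Section \ref{def} fixes the notation. In Section \ref{identity} we restate \eqref{main} and deduce \eqref{naruse} from it. Section \ref{induction} contains the induction, and all the lemmas are proved in Section \ref{proofs}. Section \ref{final} relates the argument to earlier work.

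\section{Definitions and notation} \label{def}

A \emph{partition} $\lambda = (\lambda_1 \geq \lambda_2 \geq \cdots)$ is a sequence of non-negative integers with finite sum $|\lambda|$. We abbreviate $(3,2,0,\ldots)$ to $32$. Its \emph{diagram} is the set of \emph{cells} $[\lambda] = \{(i,j) \colon i \geq 1,\ 1 \leq j \leq \lambda_i\}$, drawn like the entries of a matrix, and transposing the diagram gives the \emph{conjugate} $\lambda'$. The \emph{content} of $(i,j)$ is $j-i$, and the \emph{hook length} of $(i,j) \in [\lambda]$ is $h(i,j) = \lambda_i - i + \lambda'_j - j + 1$.

\medskip

We write $\mu \subseteq \lambda$ if $[\mu] \subseteq [\lambda]$. In that case $|\lambda/\mu| = |\lambda| - |\mu|$, and $f^{\lambda/\mu}$ counts the \emph{standard Young tableaux} of shape $\lambda/\mu$, the bijective fillings of $[\lambda] \setminus [\mu]$ by $1,\ldots,|\lambda/\mu|$ that increase along rows and columns. If $[\nu]$ is $[\mu]$ together with one more cell $u$, we write $\mu \lessdot \nu$ or $\nu \gtrdot \mu$, and we call $u$ a \emph{corner} of $\nu$ and an \emph{outer corner} of $\mu$.

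\medskip

Let $\mu \subseteq \lambda$, and put a token on every cell of $[\mu]$. An \emph{excited move} picks a $2 \times 2$ square inside $[\lambda]$ whose only token is in its upper left cell, and moves that token to its lower right cell. An \emph{excited diagram} is the set of occupied cells after any number of such moves, and $\E(\lambda/\mu)$ is the set of excited diagrams. For $\mu \not\subseteq \lambda$ this set is empty. For instance, $\E(33/2)$ consists of
\begin{center}
\ytableausetup{smalltableaux}
\begin{ytableau}
*(gray) & *(gray) & {} \\
{} & {} & {}
\end{ytableau}
\qquad
\begin{ytableau}
*(gray) & {} & {} \\
{} & {} & *(gray)
\end{ytableau}
\qquad
\begin{ytableau}
{} & {} & {} \\
{} & *(gray) & *(gray)
\end{ytableau}
\end{center}

\section{The polynomial identity} \label{identity}

Put $w_{ij} = x_i + y_j$ and $M(\mu) = \{\mu_i - i \colon i \geq 1\}$. For any two partitions $\lambda$ and $\mu$, let
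$$F(\lambda,\mu) = \sum_{D \in \E(\lambda/\mu)} \prod_{(i,j) \in D} w_{ij}, \qquad
L(\lambda,\mu) = \sum_{k \colon \lambda_k - k \notin M(\mu)} x_k + \sum_{k \colon \lambda'_k - k \notin M(\mu')} y_k.$$
The sums in $L$ are finite, because $\lambda_k = \mu_k = \lambda'_k = \mu'_k = 0$ for large $k$. In this notation, \eqref{main} is the following statement.

\begin{theorem} \label{thm}
For all partitions $\lambda$ and $\mu$, we have the polynomial identity
$$L(\lambda,\mu) \, F(\lambda,\mu) = \sum_{\mu \lessdot \nu \subseteq \lambda} F(\lambda,\nu).$$
\end{theorem}

The condition $\nu \subseteq \lambda$ can be dropped, since $F(\lambda,\nu) = 0$ when it fails.

\begin{example}
For $\lambda = 33$ and $\mu = 2$, the partitions $\nu$ are $3$ and $21$, and the theorem says that
$$(x_1+y_1)(w_{11}w_{12} + w_{11}w_{23} + w_{22}w_{23}) = w_{11}w_{12}w_{13} + w_{11}w_{21}(w_{12} + w_{23}).$$
\end{example}

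We pass from the theorem to Naruse's formula as in \cite{Kon}, by means of the next lemma. The lemma also comes from that paper. It is reproved in Section \ref{proofs}, and the proof of Theorem \ref{thm} does not use it.

\begin{lemma} \label{size}
If $x_k = \lambda_k - k + \frac 12$ and $y_k = \lambda'_k - k + \frac 12$ for all $k$, then $L(\lambda,\mu) = |\lambda| - |\mu|$.
\end{lemma}

For these values $w_{ij} = h(i,j)$, so the right-hand side of \eqref{naruse} is $g(\mu) = |\lambda/\mu|! \, F(\lambda,\mu)/\prod_{u \in [\lambda]} h(u)$. We have $g(\lambda) = 1$, and for $\mu \subsetneq \lambda$ the theorem and the lemma give $g(\mu) = \sum_{\mu \lessdot \nu \subseteq \lambda} g(\nu)$. Sorting tableaux by the position of the entry $1$ shows that $f^{\lambda/\mu}$ obeys the same recursion, with the same initial value. Hence \eqref{naruse} holds.

\section{The induction} \label{induction}

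Let $\lambda$ be a non-empty partition. Fix a corner $c = (a,b)$ of $\lambda$, and write
$$d = b-a, \qquad w = x_a + y_b$$
for its content and its weight. The corners and outer corners of a partition $\mu$ all have different contents, so we can define
$$\eps(\mu) = \begin{cases} \phantom{-}1 & \text{if $\mu$ has an outer corner of content $d$,} \\ -1 & \text{if $\mu$ has a corner of content $d$,} \\ \phantom{-}0 & \text{otherwise.} \end{cases}$$
If a partition $\mu$ has a corner of content $d$, let $\mu^-$ be the partition obtained by deleting that corner. In particular, $[\lambda^-] = [\lambda] \setminus \{c\}$. If there is no such corner, then $\mu^-$ is undefined, and \emph{any term or sum that involves it is read as $0$}.

\medskip

The three lemmas describe how the deletion affects $F$, $L$ and the sum over $\nu$. In each of them $\mu$ is an arbitrary partition, not necessarily contained in $\lambda$.

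\begin{lemma} \label{lemF}
We have $F(\lambda,\mu) = F(\lambda^-,\mu) + w \, F(\lambda^-,\mu^-)$.
\end{lemma}

\begin{lemma} \label{lemL}
We have $L(\lambda,\mu) = L(\lambda^-,\mu) + \eps(\mu) w$. If $\mu^-$ is defined, then also $L(\lambda,\mu) = L(\lambda^-,\mu^-)$.
\end{lemma}

\begin{lemma} \label{lemC}
For every function $G$ from partitions to polynomials,
$$\sum_{\nu \gtrdot \mu} G(\nu^-) = \eps(\mu) G(\mu) + \sum_{\rho \gtrdot \mu^-} G(\rho).$$
\end{lemma}

\begin{example}
Let $\lambda = 33$, $\mu = 2$ and $c = (2,3)$. Then $d = 1$, $\lambda^- = 32$, $\mu^- = 1$ and $\eps(\mu) = -1$. Lemma \ref{lemF} splits $F(33,2)$ as $w_{11}w_{12} + w_{23}(w_{11} + w_{22})$. In agreement with Lemma \ref{lemL}, we have $L(33,2) = L(32,1) = x_1+y_1$ and $L(32,2) = x_1+y_1+x_2+y_3$. Of the partitions $3$ and $21$, only the second has a corner of content $1$, and Lemma \ref{lemC} reads $G(11) = -G(2) + \big(G(2) + G(11)\big)$.
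\end{example}

\begin{proof}[Proof of Theorem \ref{thm}]
We use induction on $|\lambda|$, for all $\mu$ at once. For $\lambda = \emptyset$ both sides vanish, as $L(\emptyset,\emptyset) = 0$ and $F(\emptyset,\mu) = 0$ for $\mu \neq \emptyset$. Otherwise choose a corner of $\lambda$ as above, and put $G(\rho) = F(\lambda^-,\rho)$. By Lemma \ref{lemF}, $F(\lambda,\nu) = G(\nu) + w \, G(\nu^-)$ for every $\nu$. Therefore
\begin{align*}
\sum_{\nu \gtrdot \mu} F(\lambda,\nu)
&= \sum_{\nu \gtrdot \mu} G(\nu) + \eps(\mu) w \, G(\mu) + w \sum_{\rho \gtrdot \mu^-} G(\rho) && \text{by Lemma \ref{lemC}} \\
&= \big( L(\lambda^-,\mu) + \eps(\mu) w \big) G(\mu) + w \, L(\lambda^-,\mu^-) \, G(\mu^-) && \text{by induction} \\
&= L(\lambda,\mu) \big( G(\mu) + w \, G(\mu^-) \big) && \text{by Lemma \ref{lemL},}
\end{align*}
and this is $L(\lambda,\mu) F(\lambda,\mu)$.
\end{proof}

\section{Proofs} \label{proofs}

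\subsection*{Proof of Lemma \ref{lemF}}

A $2 \times 2$ square inside $[\lambda]$ can contain the corner $c$ only as its lower right cell. So a move whose square contains $c$ puts a token on $c$, and a token on $c$ never leaves. It follows that the diagrams in $\E(\lambda/\mu)$ that avoid $c$ are exactly the diagrams in $\E(\lambda^-/\mu)$. It remains to show that those containing $c$ are exactly the sets $D' \cup \{c\}$ with $D' \in \E(\lambda^-/\mu^-)$, and that there are none if $\mu^-$ is undefined.

\medskip

Take a sequence of moves from $[\mu]$ to a diagram $D$ containing $c$, and say that the token on $c$ started at $u$. Suppose that the cell $v$ just to the right of $u$, or just below $u$, lies in $[\mu]$. Whenever the tokens from $u$ and $v$ have made equally many moves, the second blocks the first. So the token from $v$ makes at least as many moves as the token from $u$, and it ends at $c + (v-u) + (t,t)$ for some $t \geq 0$. This cell is outside $[\lambda]$, a contradiction. Hence $u$ is a corner of $\mu$, and its content is $d$ because moves preserve contents. Now discard this token and its moves. The other moves remain legal, so $D \setminus \{c\}$ lies in $\E(\lambda/\mu^-)$. As it avoids $c$, it lies in $\E(\lambda^-/\mu^-)$.

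\medskip

Conversely, let $\mu$ have a corner $u$ of content $d$, and let $D' \in \E(\lambda^-/\mu^-)$. Then $\mu^- \subseteq \lambda^-$, so $c \notin [\mu^-]$. Since $u$ is the first cell of content $d$ outside $[\mu^-]$, we get $c = u + (t,t)$ with $t \geq 0$, and in particular $\mu \subseteq \lambda$. The rectangle spanned by $u$ and $c$ lies in $[\lambda]$ and meets $[\mu]$ only in $u$, so we can begin by moving the token from $u$ to $c$. We then play moves inside $[\lambda^-]$ that lead from $[\mu^-]$ to $D'$. Their squares avoid $c$, so they are still legal, and $D' \cup \{c\} \in \E(\lambda/\mu)$. \qed

\subsection*{Proof of Lemma \ref{lemL}}

The sequence $\mu_i - i$ is strictly decreasing, and it drops by exactly $1$ from $i$ to $i+1$ if and only if $\mu_i = \mu_{i+1}$. Hence $\mu$ has a corner of content $d$ if and only if $M(\mu)$ contains $d$ but not $d-1$, and it has an outer corner of content $d$ if and only if $M(\mu)$ contains $d-1$ but not $d$. With $\chi$ denoting the truth value, $0$ or $1$, this says that
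$$\eps(\mu) = \chi\big(d \notin M(\mu)\big) - \chi\big(d-1 \notin M(\mu)\big).$$
Replacing $\lambda$ by $\lambda^-$ changes $\lambda_k - k$ only for $k = a$, from $d$ to $d-1$. So the $x$-part of $L(\lambda,\mu) - L(\lambda^-,\mu)$ is $\eps(\mu) x_a$.

\medskip

Now suppose that $\mu^-$ is defined, and let $s$ be the transposition of the integers $d-1$ and $d$. Neither $M(\lambda)$ nor $M(\mu)$ contains $d-1$, so $\lambda^-_k - k = s(\lambda_k - k)$ for all $k$, and $M(\mu^-) = s(M(\mu))$. Thus $L(\lambda,\mu)$ and $L(\lambda^-,\mu^-)$ have the same $x$-part.

\medskip

For the $y$-parts, apply both arguments to $\lambda'$, $\mu'$ and the corner $(b,a)$. Conjugation takes corners and outer corners of content $d$ to those of content $-d$, so the sign $\eps$ is the same, and the two differences are $\eps(\mu) y_b$ and $0$. \qed

\subsection*{Proof of Lemma \ref{lemC}}

We compare the partitions $\nu^-$ in the left sum with the partitions $\rho$ in the right sum. Neither list has repetitions, since $\nu^-$ determines $\nu$. The partition $\mu$ itself is in the left list exactly when $\eps(\mu) = 1$, and in the right list exactly when $\eps(\mu) = -1$. This accounts for the term $\eps(\mu) G(\mu)$.

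\medskip

Any other member $\rho$ of either list arises from $\mu$ by deleting a cell of content $d$ and adding a different cell. Conversely, every such partition $\rho$ is in both lists: $[\mu] \cup [\rho]$ is the diagram of a partition $\nu \gtrdot \mu$ with $\nu^- = \rho$, and $[\mu] \cap [\rho]$ is the diagram of $\mu^-$, so that $\rho \gtrdot \mu^-$. \qed

\medskip

The proof of Theorem \ref{thm} is now complete.

\subsection*{Proof of Lemma \ref{size}}

For any partition $\kappa$, the numbers $\kappa_i - i$ and $j - 1 - \kappa'_j$, with $i,j \geq 1$, together list every integer once \cite[I.(1.7)]{Mac}. Indeed, both sequences are strictly monotone, and the difference $(\kappa_i - j) + (\kappa'_j - i) + 1$ of their terms is positive for $(i,j) \in [\kappa]$ and negative otherwise. So for large $N$, the first $N$ terms of the two sequences are $2N$ distinct integers in $[-N,N-1]$, and they fill that interval.

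\medskip

Consequently $n = k - 1 - \lambda'_k$ runs over the integers outside $M(\lambda)$. Here $y_k = -(n + \frac 12)$, and the condition $\lambda'_k - k \notin M(\mu')$ means that $n \in M(\mu)$. For large $N$, we obtain
$$L(\lambda,\mu) = \sum_{n \in M(\lambda) \setminus M(\mu)} (n + \tfrac 12) - \sum_{n \in M(\mu) \setminus M(\lambda)} (n + \tfrac 12) = \sum_{k=1}^N (\lambda_k - k + \tfrac 12) - \sum_{k=1}^N (\mu_k - k + \tfrac 12),$$
which is $|\lambda| - |\mu|$. \qed

\section{Final remarks} \label{final}

\subsection*{Origins of the lemmas}

Ikeda and Naruse \cite[Section 4]{IN} identified excited diagrams with the reduced subwords in the formula of Andersen--Jantzen--Soergel \cite{AJS} and Billey \cite{Bil}. In that language, Lemma \ref{lemF} is the familiar recursion that splits off an end letter of a reduced word. Lemma \ref{lemC} is the relation $[e_i,f_j] = \delta_{ij} h_j$, summed over $i$, for the operators that remove and add a cell of given content. Its proof is the usual argument that Young's lattice is a differential poset \cite{Sta}.

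\medskip

Deriving Chevalley's formula from recursions on length is also known in the setting of the nil-Hecke ring of Kostant and Kumar \cite{KK}; see the survey \cite{RZ}. Felder, Smirnov, Tarasov and Varchenko \cite{FSTV} use the operator $\sum_i e_i$ to get a recursion of the same form as Theorem \ref{thm} for the coefficients of singular vectors, but they rely on Naruse's formula to connect it with excited diagrams.

\subsection*{Comparison with other proofs}

The proofs in \cite{Kon,GKMK,PP} first translate excited diagrams into tableaux, paths or vertex configurations. They then need a tool for the new objects: insertion and its inverse, a determinantal formula, or an $R$-matrix that satisfies the Yang--Baxter equation. Here Lemma \ref{lemF} takes the place of the translation, and Lemma \ref{lemC} takes the place of the tool. The closest of these proofs to ours is the vertex-model proof in \cite{PP}, which also obtains the recursion from a local relation. Konvalinka's longer argument yields an explicit bijection in addition to the identity; we do not construct one.

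\subsection*{The multivariate hook-length formula}

By Lemma \ref{size}, $L(\lambda,\nu)$ is a non-zero polynomial for $\nu \subsetneq \lambda$. We may therefore divide by it in Theorem \ref{thm} and iterate. For $\mu \subseteq \lambda$ and $n = |\lambda/\mu|$, the result is
$$\sum_{\mu = \nu^0 \lessdot \nu^1 \lessdot \cdots \lessdot \nu^n = \lambda} \ \prod_{k=0}^{n-1} \frac 1{L(\lambda,\nu^k)} = \sum_{D \in \E(\lambda/\mu)} \prod_{(i,j) \in [\lambda] \setminus D} \frac 1{x_i+y_j}.$$
Up to a change of variables, this is the main formula of \cite{GKMK} and \cite{PP}.

\end{document}
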